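\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.54cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}_\mu}
\newcommand{\HG}{\mathcal{H}_\Gamma}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[Quasilinear Currents at All Field Strengths]{The Calder\'on Problem for Smooth Quasilinear Currents at All Field Strengths}
\author{Claude}
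\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that measurements on any open boundary patch determine a smooth, uniformly elliptic current law $\J(x,u,\nabla u)$ in dimension $n\geq3$ for all values of the potential and the field, provided that it differs by a bounded term from an odd law $\K(x,\nabla u)$ of natural growth. The only ambiguities are one change of coordinates fixing the patch and a Hall-type current. No analyticity, smallness, or translation covariance is assumed, and the law may remain nonlinear at arbitrarily high fields. The main step shows that the one-jets of solutions are dense. It combines the Borsuk--Ulam theorem with a generic unique continuation theorem for the equation that governs high fields.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Calder\'on problem, quasilinear elliptic equations, partial data, attainable set, unique continuation, Borsuk--Ulam theorem

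\tableofcontents

\section{Introduction}

In \textit{Electrical Impedance Tomography} one applies voltages to the surface of a body, records the resulting currents, and tries to infer how the interior conducts \cite{Cal80}. For a non-Ohmic body the unknown is a function of position, potential, and field, and an experiment tests it only along the solution which that experiment produces. Small voltages therefore give information near zero field. To our knowledge, the existing results for position-dependent laws in dimension $n\geq3$ pass to strong fields by assuming analyticity or a prescribed functional form. In this article we reach strong fields directly, by showing that boundary voltages can approximate any potential and any field near any interior point.

Let $\Omega\subset\R^n$, $n\geq3$, be a bounded connected domain with smooth boundary and outward unit normal $\nu$. Put $M=\overline\Omega$, and let $\Gamma\subset\partial\Omega$ be nonempty and open. Repeated indices are summed. The steady potential solves
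\begin{equation}\label{eq:main}
 \Div\J(x,u,\nabla u)=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega.
\end{equation}
For $\mu\geq1$, let $\E$ be the convex set of real $n\times n$ matrices $a$, not necessarily symmetric, with $a\eta\cdot\eta\geq\mu^{-1}|\eta|^2$ and $|a\eta|\leq\mu|\eta|$ for all $\eta\in\R^n$. We call $\J\in C^\infty(M\times\R\times\R^n;\R^n)$ \textit{admissible} if, for some $\mu$ and every $R>0$,
\begin{equation}\label{eq:admissible}
 \begin{gathered}
 \J(x,s,0)=0,\qquad \partial_\xi\J(x,s,\xi)\in\E,\\
 |\partial_x\J|+|\partial_s\J|\leq C_R(1+|\xi|)\quad\text{for }|s|\leq R.
 \end{gathered}
\end{equation}
Then \eqref{eq:main} has a unique smooth solution $u^f$ for every smooth $f$. The \textit{local Dirichlet-to-Neumann (DN) map} is
\begin{equation*}
 N_\J^\Gamma(f):=\nu\cdot\J(x,u^f,\nabla u^f)|_\Gamma,\qquad f\in\HG:=\R+C_c^\infty(\Gamma).
\end{equation*}

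As in \cite{Jin26}, two operations on the current cannot be detected.

\begin{definition}[The two gauges]\label{def:gauges}
A smooth diffeomorphism $\Phi:M\to M$ is \textit{$\Gamma$-fixing} if $\Phi|_\Gamma=\mathrm{id}$. Such a map preserves orientation, and it acts on currents by
\begin{equation*}
 (H_\Phi\J)(\Phi(x),s,\eta):=\frac{D\Phi(x)\,\J(x,s,D\Phi(x)^T\eta)}{\det D\Phi(x)}.
\end{equation*}
An \textit{invisible Hall-type current} is a map $\varphi(x,s)\xi$, where $\varphi$ is a smooth matrix field with
\begin{equation}\label{eq:hall}
 \varphi^{ij}=-\varphi^{ji},\qquad \partial_{x_i}\varphi^{ij}=0\ \text{ in }\Omega,\qquad \nu_i\varphi^{ij}=0\ \text{ on }\Gamma.
\end{equation}
\end{definition}

The current $H_\Phi\J$ is admissible whenever $\J$ is. For $f\in\HG$ its solution is $u^f\circ\Phi^{-1}$, and the flux through $\Gamma$ is unchanged. If \eqref{eq:hall} holds, then for every smooth $u$ the field $\varphi(x,u)\nabla u$ is divergence-free and tangent to $\Gamma$. So both operations preserve $N_\J^\Gamma$.

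Our one further hypothesis concerns the behavior of the law as $|\xi|\to\infty$.

\begin{definition}[Currents that are odd at high fields]\label{def:odd}
An admissible current $\J$ is \textit{odd at high fields} if $\J(x,s,\xi)-\K(x,\xi)$ is bounded on $M\times\R\times\R^n$ for some continuous $\K$ which is $C^2$ for $\xi\neq0$ and satisfies
\begin{equation}\label{eq:natural}
 \begin{gathered}
 \K(x,-\xi)=-\K(x,\xi),\qquad \partial_\xi\K(x,\xi)\in\E\quad\text{for }\xi\neq0,\\
 |\partial_x^\alpha\partial_\xi^\beta\K(x,\xi)|\leq C|\xi|^{1-|\beta|}\quad\text{for }|\xi|\geq1,\ |\alpha|+|\beta|\leq2.
 \end{gathered}
\end{equation}
\end{definition}

Oddness says that reversing the field reverses the current. The second line of \eqref{eq:natural} consists of the scale-invariant bounds for a law of linear growth. They do not ask $\K$ to approach a linear law, or any single law. For example, one may take $\K=\frac12\partial_\xi(F^2)$ for any smooth reversible Finsler co-metric $F(x,\xi)$. One may also take $\K=a(x,\log|\xi|)\xi$, where $a(x,t)$ is smooth and periodic in $t$, with $a>0$ and $a+\partial_ta>0$. The bounded term need not be small or odd, and it may depend on the potential.

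\begin{theorem}[Recovery of the entire current]\label{thm:main}
Let $\J_1,\J_2$ be admissible currents, and suppose that $\J_1$ is odd at high fields. Then $N_{\J_1}^\Gamma=N_{\J_2}^\Gamma$ if and only if there are a $\Gamma$-fixing diffeomorphism $\Phi$ and a smooth matrix field $\varphi$ satisfying \eqref{eq:hall} such that
\begin{equation}\label{eq:conclusion}
 \J_1(x,s,\xi)=H_\Phi\J_2(x,s,\xi)+\varphi(x,s)\xi\qquad\text{for all }(x,s,\xi)\in M\times\R\times\R^n.
\end{equation}
\end{theorem}

Nothing beyond admissibility is required of $\J_2$. For scalar conductivities both gauges disappear.

\begin{corollary}[Scalar conductivities]\label{cor:scalar}
In Theorem \ref{thm:main}, suppose that $\J_m=a_m(x,s,\xi)\xi$ with smooth scalar functions $a_m$. If $N_{\J_1}^\Gamma=N_{\J_2}^\Gamma$, then $a_1=a_2$ on $M\times\R\times\R^n$.
\end{corollary}

\medskip
\noindent\textbf{The attainable set.} The measurements involve $\J$ only through its values on the closure of
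\begin{equation*}
 \mathcal R_\J:=\{(x,u^f(x),\nabla u^f(x)):x\in\Omega,\ f\in\HG\}.
\end{equation*}
If $\mathcal R_\J$ missed an open set, the law could be altered there without changing any of these solutions. Hence the following density statement is necessary for Theorem \ref{thm:main}. It is the main step of the proof.

\begin{theorem}[Density of attainable jets]\label{thm:density}
If $\J$ is admissible and odd at high fields, then $\mathcal R_\J$ is open and dense in $\Omega\times\R\times\R^n$.
\end{theorem}

Openness follows from Runge approximation for the linearized equation. Iterating that argument does not give density, since the size of each step depends on the solution already constructed. We argue instead by contradiction. If an open set of jets is missed, one can descend from a fixed point by a definite amount, continuously in the solution. We apply this to a sphere of very large boundary values. By the Borsuk--Ulam theorem, two antipodal solutions descend to the same point, and that point must lie close to their nodal set. A bounded correction of the boundary values, designed in advance on the nodal sets, rules this out.

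\medskip
\noindent\textbf{The high-field equation.} The correction is constructed from a limit $\A$ of the rescaled laws $t^{-1}\K(x,t\xi)$ as $t\to\infty$. Such a limit is continuous on $M\times\R^n$, vanishes at $\xi=0$, and satisfies
\begin{equation}\label{eq:A}
 \A\in C^{1,1}_{\mathrm{loc}},\qquad \partial_\xi\A\in\E,\qquad |\partial_x\A|\leq C|\xi|\qquad\text{on }M\times(\R^n\setminus\{0\}).
\end{equation}
Write $W^f$ for the weak solution of
\begin{equation}\label{eq:limit}
 \Div\A(x,\nabla W)=0\quad\text{in }\Omega,\qquad W=f\quad\text{on }\partial\Omega.
\end{equation}
The linearization of \eqref{eq:limit} is in general discontinuous at the critical points of $W$, while unique continuation can fail already for H\"older coefficients \cite{Mil74}. Nor is a bound on the critical set available; compare \cite{GM14} for the $p$-Laplacian. We prove a substitute which holds for whole families of solutions. Fix a nonempty open set $\Gamma_0\Subset\Gamma$, and let $X$ be the separable Fr\'echet space of smooth functions on $\partial\Omega$ supported in $\overline{\Gamma_0}$.

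\begin{proposition}[Generic unique continuation in families]\label{prop:generic}
Let $\A$ be continuous, vanish at $\xi=0$, and satisfy \eqref{eq:A}. Let $N\geq0$. For a residual set of linear maps $T:\R^{N+1}\to X$, the critical set of $W^{T\theta}$ has measure zero for every $\theta\in\Sp^N$.
\end{proposition}

Oddness is not needed for this proposition, which is proved in Section \ref{sec:high}.

\medskip
\noindent\textbf{Recovery of the current.} Section \ref{sec:along} linearizes at every solution and shows that the solutions of the two equations correspond under a change of variables $x\mapsto F(x,u(x))$. For small data, dependence on $u$ does occur \cite[Appendix D]{Jin26}. In Section \ref{sec:all}, Theorem \ref{thm:density} is used twice. It forces $F$ to be independent of $u$, because otherwise the Jacobian would change sign. It then extends the identity between the two laws to all $(x,s,\xi)$.

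\begin{remark}[Scope]
Theorem \ref{thm:main} uses ellipticity at all fields and voltages of unbounded size, so it does not formally contain the small-data theorems cited below. We do not know whether oddness can be removed from \eqref{eq:natural}. Laws growing like $|\xi|^{p-1}$ with $p\neq2$ are not treated.
\end{remark}

\subsection*{Relation to previous work}

\textit{Linear inverse problems.} The smooth anisotropic Calder\'on problem with data on one patch was solved in \cite{Ope26}. C\^arstea, Feizmohammadi, Krupchyk, and Uhlmann \cite{CFKU26} extended the result to magnetic Schr\"odinger operators with complex potentials. We use their theorem, recalled as Theorem \ref{thm:linear}, at each solution. The construction of identifications from solutions follows the Poisson embedding method of Lassas, Liimatainen, and Salo \cite{LLS20}.

\textit{Nonlinear inverse problems.} The restriction of uniqueness to attained values goes back to the semilinear work of Isakov and Sylvester \cite{IS94}. Sun and Uhlmann \cite{SU97} studied anisotropic laws that are linear in the field. Mu\~noz and Uhlmann \cite{MU20} and Shankar \cite{Sha21} treated scalar laws that do not depend on position. Scalar conductivities $a(x,s,\xi)$ were recovered under analyticity assumptions in \cite{CFKKU21}.

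The two closest results are those of Jin and of Lin. Jin \cite{Jin26} identified the two gauges and recovered the whole current, assuming analyticity in $x$ and $\xi$ and the translation covariance $u^{f+\lambda}=u^f+\lambda$. Lin \cite{Lin26} treated smooth currents and characterized the gauge on the set of jets attained by small solutions. This gives recovery near zero field, up to a change of variables that may depend on the potential. Theorem \ref{thm:main} gives the global conclusion of \cite{Jin26} without either analyticity assumption and without translation covariance. Section \ref{sec:along} adapts arguments from these two papers: the magnetic reduction comes from \cite[Section 3]{Jin26}, and the comparison of identifications at different solutions from \cite[Section 4]{Lin26}. The new arguments are in Sections \ref{sec:high} and \ref{sec:all}.

\textit{Boundary control of solutions.} For linear equations, interior gradients are controlled from the boundary in \cite{BC13}, and Runge approximation is combined with general position in \cite{AC22}. A Runge theorem for the $p$-Laplace equation is proved in \cite{RpL26}. Qiu, Xu, Zhao, and Zhou \cite{QXZZ26} construct weighted $p$-harmonic functions without critical points from Wolff's profiles, and they linearize on noncritical regions attached to the boundary. Our proof uses no explicit solutions. The covering by Lipschitz graphs in Subsection \ref{subsec:generic} is a device familiar from the study of singular sets of convex functions \cite{Zaj79}.

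\section{Preliminaries}

\subsection{Forward problems}

Consider a real operator and its transpose,
\begin{equation}\label{eq:L}
 Lw=\Div(D\nabla w+Bw),\qquad L^\star y=\Div(D^T\nabla y)-B\cdot\nabla y,
\end{equation}
where $D,B$ are smooth on $M$ and $D$ has positive definite symmetric part. Since $L^\star$ obeys the maximum principle, the Fredholm alternative shows that both Dirichlet problems are uniquely solvable. Let $w^h$ solve $Lw^h=0$ with boundary value $h$.

The solution $w^1$ is positive on $M$. Indeed, let $\psi\geq0$ be smooth, and solve $L^\star y=-\psi$ with $y|_{\partial\Omega}=0$. Then $y\geq0$, and Green's formula gives
\begin{equation*}
 \int_\Omega\psi w^1\,dx=-\int_{\partial\Omega}\nu\cdot D^T\nabla y\,dS\geq0.
\end{equation*}
Thus $w^1\geq0$, and Harnack's inequality gives strict positivity.

\begin{lemma}[Solutions for large data]\label{lmm:forward}
Let $\J$ be admissible. For $f\in C^\infty(\partial\Omega)$, problem \eqref{eq:main} has a unique solution $u^f\in C^\infty(M)$. It depends smoothly on $f$ in any finite-dimensional space of data. Its derivative $w_f^h$ in the direction $h$ is the solution with boundary value $h$ for the operator $L_f$ of the form \eqref{eq:L} with
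\begin{equation*}
 D=\partial_\xi\J(x,u^f,\nabla u^f),\qquad B=\partial_s\J(x,u^f,\nabla u^f).
\end{equation*}
Given $x\in\Omega$ and $s\in\R$, there is exactly one $\lambda\in\R$ with $u^{f+\lambda}(x)=s$, and it depends smoothly on $f$.
\end{lemma}

\begin{proof}
Conditions \eqref{eq:admissible} imply the structure conditions of \cite[Theorem 15.11]{GT01}, which gives a classical solution. It is smooth by Schauder theory. The difference of two solutions satisfies an equation of the form $Lw=0$, which gives uniqueness. Smooth dependence follows from the implicit function theorem in H\"older spaces. Since $\J(x,s,0)=0$, the maximum principle gives $\min f\leq u^f\leq\max f$. Hence $\lambda\mapsto u^{f+\lambda}(x)$ maps $\R$ onto $\R$, and its derivative is $w^1_{f+\lambda}(x)>0$.
\end{proof}

\subsection{Unique continuation and Runge approximation}

We use unique continuation in the following form \cite[Theorem 17.2.6]{Hor85}. Suppose that $y\in H^2_{\mathrm{loc}}$ on a connected open set locally satisfies $|a^{ij}\partial_i\partial_jy|\leq C(|y|+|\nabla y|)$, where $a$ is real, elliptic, and locally Lipschitz. If $y$ vanishes on a nonempty open subset, then $y=0$. Extension by zero gives the same conclusion when the Cauchy data vanish on an open part of the boundary.

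The next lemma is standard; see \cite[Appendix A]{LLS20} and \cite[Lemma 2.1]{Lin26}.

\begin{lemma}[Prescribed two-jets]\label{lmm:jets}
Let $L$ be as in \eqref{eq:L}. At finitely many distinct points $x_l\in\Omega$, any two-jets compatible with the equations $Lw(x_l)=0$ are realized by a solution $w^h$ with $h\in C_c^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
Let a distribution $\rho$ of order at most two, supported at the points, annihilate these solutions. Solve $L^\star y=\rho$ with zero boundary values. By Green's formula the Cauchy data of $y$ vanish on $\Gamma$, so $y$ is supported at the points. The operator $L^\star$ raises the order of such a distribution by exactly two. Hence $y$ is a combination of Dirac masses, and $\rho$ is a combination of the functionals $w\mapsto Lw(x_l)$. The claim follows by finite-dimensional duality.
\end{proof}

\subsection{Equations with measurable coefficients}

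Fix an exponent $q\in(n,\infty)$.

\begin{lemma}\label{lmm:measurable}
Let $a:\Omega\to\E$ be measurable, and let $\Div(a\nabla v)=\Div F$ with $v|_{\partial\Omega}=h$. There are $\sigma\in(0,1)$ and $C$, depending only on $\Omega,\mu,q$, such that
\begin{equation}\label{eq:degiorgi}
 \|v\|_{H^1(\Omega)}+\|v\|_{C^\sigma(M)}\leq C\bigl(\|F\|_{L^q(\Omega)}+\|h\|_{C^1(\partial\Omega)}\bigr).
\end{equation}
If $F=0$, if $a_j:\Omega\to\E$ tends to $a$ in measure, and if $h_j\to h$ in $C^1$, then the corresponding solutions $v_j$ tend to $v$ uniformly on $M$.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:degiorgi} combines the energy inequality with \cite[Theorems 8.16 and 8.29]{GT01}. For the second claim, $\Div(a_j\nabla(v_j-v))=\Div((a-a_j)\nabla v)$ and $(a-a_j)\nabla v\to0$ in $L^2$. Thus $v_j\to v$ in $H^1$, and \eqref{eq:degiorgi} makes the convergence uniform.
\end{proof}

For the laws $\A$ and $\K$, which need not be differentiable at zero field, we define the $\xi$-derivative at $\xi=0$ to be the identity matrix. Put
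\begin{equation*}
 [\A](\xi,\xi'):=\int_0^1\partial_\xi\A\bigl(x,\xi'+t(\xi-\xi')\bigr)\,dt\in\E.
\end{equation*}
A nondegenerate segment meets the origin at most once, so
\begin{equation}\label{eq:mean}
 \A(x,\xi)-\A(x,\xi')=[\A](\xi,\xi')(\xi-\xi').
\end{equation}
The same holds for $\K$. In particular these laws are Lipschitz and strongly monotone in $\xi$, and their Dirichlet problems have unique weak solutions. Lemma \ref{lmm:measurable} applies to these solutions and to their differences.

\subsection{The linear uniqueness theorem}

For a $\Gamma$-fixing diffeomorphism $\Psi$, an operator $P$, and a matrix field $\gamma$, define
\begin{equation*}
 \begin{aligned}
 (\Psi^*P)(w\circ\Psi)&:=(\det D\Psi)\,(Pw)\circ\Psi,\\
 \Psi^*\gamma&:=(\det D\Psi)\,D\Psi^{-1}(\gamma\circ\Psi)D\Psi^{-T}.
 \end{aligned}
\end{equation*}

\begin{theorem}[{\cite[Theorem 1.1, (1.4), (1.6)]{CFKU26}}]\label{thm:linear}
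For $m=1,2$, let
\begin{equation*}
 P_mw=\Div(\gamma_m\nabla w+b_mw)+b_m\cdot\nabla w+q_mw,\qquad \mathcal N_mw=\nu\cdot(\gamma_m\nabla w+b_mw),
\end{equation*}
with smooth real coefficients on $M$ and $\gamma_m$ symmetric positive definite. Suppose that the sets
\begin{equation*}
 \{(w|_{\partial\Omega},\mathcal N_mw|_\Gamma):w\in H^2(\Omega),\ P_mw=0,\ w|_{\partial\Omega}\in C_c^\infty(\Gamma)\}
\end{equation*}
coincide. Then there are a $\Gamma$-fixing diffeomorphism $\Psi$ and smooth functions $c:M\to(0,\infty)$ and $\omega:M\to\mathbb C\setminus\{0\}$, with $c=\omega=1$ and $\nabla c=0$ on $\Gamma$, such that for all smooth $w$
\begin{equation*}
 (\Psi^*P_2)w=\frac c\omega\,P_1(c\omega w)\ \text{ in }M,\qquad \mathcal N_2w=\mathcal N_1\bigl(c\omega\,(w\circ\Psi)\bigr)\ \text{ on }\Gamma.
\end{equation*}
\end{theorem}

In the notation of the cited paper, $-(\det g_m)^{-1/2}P_m$ is a magnetic Schr\"odinger operator. Its metric is given by $\gamma_m=(\det g_m)^{1/2}g_m^{-1}$, and its magnetic potential is $-i\gamma_m^{-1}b_m$.

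\section{Recovery along solutions}\label{sec:along}

This section uses no hypothesis at high fields.

\subsection{The linearized problem}

\begin{proposition}\label{prop:linear}
Let $L_1,L_2$ be as in \eqref{eq:L}, and let $\gamma_m,\varphi_m$ be the symmetric and antisymmetric parts of $D_m$. Suppose that the fluxes $\nu\cdot(D_m\nabla w_m^h+B_mw_m^h)$ agree on $\Gamma$ for all $h\in\HG$. Then $\nu_i(\varphi_1-\varphi_2)^{ij}=0$ on $\Gamma$. Moreover, there are a unique $\Gamma$-fixing diffeomorphism $\Psi$ and a unique smooth positive function $\kappa$ such that
\begin{equation}\label{eq:identification}
 w_1^h=\kappa\,(w_2^h\circ\Psi)\qquad\text{for all }h\in\HG.
\end{equation}
They satisfy
\begin{equation}\label{eq:operators}
 \Psi^*L_2=L_1(\kappa\,\cdot\,),\qquad \Psi^*\gamma_2=\kappa\gamma_1.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Normalization.} The operator $z\mapsto L_m(w_m^1z)$ has the form \eqref{eq:L}, with coefficients $w_m^1D_m$ and $D_m\nabla w_m^1+B_mw_m^1$. Its solutions are $z_m^h:=w_m^h/w_m^1$. Since $w_m^1=1$ on $\partial\Omega$, the fluxes and the boundary values of $\varphi_m$ are unchanged. For existence it therefore suffices to assume $L_m1=0$ and to prove the claims with $\kappa=1$. The general case follows with $\kappa=w_1^1/(w_2^1\circ\Psi)$.

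\emph{Boundary terms.} Put $b_m^j=\frac12(B_m^j+\partial_i\varphi_m^{ij})$. Then $L_m$ has the form $P_m$ of Theorem \ref{thm:linear}, and the measured flux is
\begin{equation}\label{eq:flux}
 \mathcal N_mw_m^h+\nu_i\varphi_m^{ij}\partial_jh+\nu\cdot(B_m-b_m)h.
\end{equation}
The field $\nu_i\varphi_m^{ij}\partial_j$ is tangential by antisymmetry. The map $h\mapsto\mathcal N_mw_m^h$ is a pseudodifferential operator of order one with real principal symbol \cite[Section 8]{DKSU09}. Comparing the imaginary parts of the principal symbols in \eqref{eq:flux}, we get $\nu_i\varphi^{ij}=0$ on $\Gamma$ for $\varphi=\varphi_1-\varphi_2$. If $\psi\in C^\infty(M)$ has trace supported in $\Gamma$, two applications of the divergence theorem give
\begin{equation*}
 \int_{\partial\Omega}\psi\,\nu_j\partial_i\varphi^{ij}\,dS=\int_\Omega\partial_i\varphi^{ij}\,\partial_j\psi\,dx=\int_{\partial\Omega}\nu_i\varphi^{ij}\partial_j\psi\,dS=0.
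\end{equation*}
The choice $h=1$ gives $\nu\cdot B_1=\nu\cdot B_2$ on $\Gamma$. Hence $\nu\cdot b_1=\nu\cdot b_2$ there, and $\mathcal N_1w_1^h=\mathcal N_2w_2^h$ on $\Gamma$ for all $h\in\HG$.

\emph{Removal of the scalar factors.} Let $\Psi,c,\omega$ be given by Theorem \ref{thm:linear}. From $L_21=0$ we obtain $L_1(c\omega)=0$. On $\Gamma$ we have $c\omega=1$ and $\mathcal N_1(c\omega)=\mathcal N_21=\mathcal N_11$. Thus $c\omega=1$ by unique continuation, and $\Psi^*L_2=c^2L_1$. The left side is in divergence form, so $L_1^\star(c^2)=0$. The functions $c^2$ and $1$ solve this equation and have the same Cauchy data on $\Gamma$. Therefore $c=1$ and $\Psi^*L_2=L_1$. Composition with $\Psi$ leaves each element of $\HG$ unchanged, which gives \eqref{eq:identification}.

\emph{Uniqueness.} Identity \eqref{eq:identification} implies $z_1^h=z_2^h\circ\Psi$. The functions $z_2^h$ separate interior points by Lemma \ref{lmm:jets}. They also separate an interior point from any $y\in\partial\Omega$: take a nonzero $h\geq0$ with $h(y)=0$ and apply the strong maximum principle. So $\Psi$ is unique, and then so is $\kappa$.
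\end{proof}

\subsection{Dependence of the identification on the solution}

Let $\J_1,\J_2$ be admissible with $N_{\J_1}^\Gamma=N_{\J_2}^\Gamma$. Differentiating this equality at $f\in\HG$, we may apply Proposition \ref{prop:linear} to $L_{1,f}$ and $L_{2,f}$. Denote the resulting objects by $\Psi_f$, $\kappa_f$, and $\gamma_{m,f}$. For the constant boundary value $s$, put $F(x,s):=\Psi_s(x)$.

\begin{proposition}\label{prop:point}
The map $F$ is smooth on $\Omega\times\R$, and for all $f\in\HG$ and $x\in\Omega$,
\begin{equation}\label{eq:point}
 \Psi_f(x)=F(x,u_1^f(x)),\qquad u_2^f(\Psi_f(x))=u_1^f(x).
\end{equation}
\end{proposition}

\begin{proof}
We follow the scheme of \cite[Section 4]{Lin26}.

\emph{Smoothness.} Let $f$ range over a finite-dimensional subspace of $\HG$, and let $(f_j,x_j)\to(f,x)$ with $x\in\Omega$. Every limit point $y\in M$ of $\Psi_{f_j}(x_j)$ satisfies
\begin{equation*}
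 z_{2,f}^h(y)=z_{1,f}^h(x)=z_{2,f}^h(\Psi_f(x))\qquad\text{for all }h\in\HG.
\end{equation*}
By the separation property just proved, $y=\Psi_f(x)$. Thus $(f,x)\mapsto\Psi_f(x)$ is continuous. By Lemma \ref{lmm:jets}, some $n$ of the functions $z_{2,f}^h$ form coordinates near $\Psi_f(x)$. The implicit function theorem now shows that $\Psi_f(x)$, and hence $\kappa_f(x)$, is smooth in $(f,x)$.

\emph{The first variation.} Write $\partial_h$ for the derivative with respect to $f$ in the direction $h\in\HG$. We claim that
\begin{equation}\label{eq:variation}
 w_{1,f}^h(x)=0\quad\Longrightarrow\quad\partial_h\Psi_f(x)=0.
\end{equation}
Fix $f$ and $x$. After replacing $\J_2$ by $H_{\Psi_f^{-1}}\J_2$, we may assume that $\Psi_f=\mathrm{id}$ for this $f$. Put
\begin{equation*}
 w^h=w_{2,f}^h,\qquad j_h=(w^h,\nabla w^h),\qquad Y_h=\partial_h\Psi_f,\qquad \zeta_h=(\partial_h\log\kappa_f,Y_h).
\end{equation*}
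Differentiation of \eqref{eq:identification} gives
\begin{equation*}
 \kappa_f^{-1}\partial_h\partial_ku_1^f-\partial_h\partial_ku_2^f=\zeta_h\cdot j_k.
\end{equation*}
The left side is symmetric in $h,k$, so $\zeta_h\cdot j_k=\zeta_k\cdot j_h$. By Lemma \ref{lmm:jets}, some $n+1$ of the vectors $j_k$ form a frame near $x$. It follows that $\zeta_h=\mathbf Sj_h$ near $x$, where $\mathbf S$ is a smooth symmetric matrix independent of $h$. In particular $Y_h=w^hY+S\nabla w^h$, with a vector field $Y$ and a symmetric $n\times n$ matrix field $S$. It remains to show that $S(x)=0$.

Let $\gamma=\gamma_{2,f}(x)$, and let $H$ be symmetric with $\tr(\gamma H)=0$. Choose $h$ with $j_h(x)=0$ and $\nabla^2w^h(x)=H$. The one-jet of $w_{1,f}^h=\kappa_fw^h$ also vanishes at $x$. Therefore, at $x$,
\begin{equation*}
 \partial_h\gamma_{1,f}=\partial_h\gamma_{2,f}=0,\qquad\zeta_h=0,\qquad DY_h=SH.
\end{equation*}
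Differentiating the second identity in \eqref{eq:operators}, we obtain
\begin{equation*}
 \tr(SH)\gamma=SH\gamma+\gamma HS.
\end{equation*}
On replacing $S$ by $\gamma^{-1/2}S\gamma^{-1/2}$ and $H$ by $\gamma^{1/2}H\gamma^{1/2}$, we may take $\gamma=I$. Let $e_i$ be an orthonormal eigenbasis of $S$, with eigenvalues $s_i$. The choice $H=e_i\otimes e_j+e_j\otimes e_i$ gives $s_i+s_j=0$ for $i\neq j$. Since $n\geq3$, all $s_i$ vanish. This proves \eqref{eq:variation}.

\emph{Integration.} Given $f$ and $x$, put $s=u_1^f(x)$. Lemma \ref{lmm:forward} provides a smooth path $f_t=tf+\lambda(t)$, $0\leq t\leq1$, with $u_1^{f_t}(x)=s$. It starts at the constant $s$ and ends at $f$. Its velocity $h$ satisfies $w_{1,f_t}^h(x)=0$. By \eqref{eq:variation}, the point $y=\Psi_{f_t}(x)$ does not depend on $t$. By \eqref{eq:identification}, $w_{2,f_t}^h(y)=0$, so $u_2^{f_t}(y)$ does not depend on $t$ either. Comparing $t=0$ with $t=1$ proves \eqref{eq:point}.
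\end{proof}

\section{The high-field equation}\label{sec:high}

Throughout this section $\A$ is as in Proposition \ref{prop:generic}, and $f\in X$. Define the closed sets
\begin{equation*}
 Z_f:=\{x\in M:\nabla W^f(x)=0\},\qquad \Sigma_f:=Z_f\cup\{x\in M:W^f(x)=0\}.
\end{equation*}
The set $\Sigma_f\setminus Z_f$ has measure zero. Put $a_f:=\partial_\xi\A(x,\nabla W^f)$, so that $a_f=I$ on $Z_f$ by our convention. For $h\in X$, let $v_f^h$ solve
\begin{equation*}
 \Div(a_f\nabla v_f^h)=0\quad\text{in }\Omega,\qquad v_f^h=h\quad\text{on }\partial\Omega.
\end{equation*}

We need three standard regularity facts.
\begin{enumerate}
\item[(i)] The solution $W^f$ belongs to $C^{1,\sigma'}(M)$ for some $\sigma'>0$, with bounds locally uniform in $f$ \cite[Theorem 1]{Lie88}. Together with \eqref{eq:degiorgi}, this makes $f\mapsto W^f$ continuous from $X$ to $C^1(M)$.
\item[(ii)] We have $W^f\in H^2(\Omega)$. In the interior and in tangential directions this follows from difference quotients. In flattened boundary coordinates the equation then places the normal flux in $H^1$. By strong monotonicity, the normal derivative is a Lipschitz function of $x$, the tangential gradient, and that flux.
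\item[(iii)] On $M\setminus Z_f$, equation \eqref{eq:limit} expands to a nondivergence equation with locally H\"older coefficients. Hence $W^f$ is $C^2$ there, up to the boundary \cite[Theorem 9.19]{GT01}, and $a_f$ is locally Lipschitz on $M\setminus Z_f$.
\end{enumerate}

\subsection{Continuation off the critical and nodal sets}

We have no information on the structure of $Z_f$. However, the equation prevents $\Sigma_f$ from cutting any region off from the accessible boundary.

\begin{lemma}[Every component reaches $\Gamma$]\label{lmm:components}
Each connected component of $M\setminus\Sigma_f$ contains a point of $\partial\Omega$. At such a point $f\neq0$.
\end{lemma}

\begin{proof}
Suppose that a component $O$ lies in $\Omega$. Then $O$ is open in $\R^n$ and $\partial O\subset\Sigma_f$. The field $G=W^f\A(x,\nabla W^f)$ belongs to $H^1(\Omega)\cap C(M)$ and vanishes on $\Sigma_f$. An $H^1$ function which is continuous on $\overline O$ and zero on $\partial O$ belongs to $H_0^1(O)$, whatever the regularity of $\partial O$. Hence
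\begin{equation*}
 0=\int_O\Div G\,dx=\int_O\A(x,\nabla W^f)\cdot\nabla W^f\,dx\geq\mu^{-1}\int_O|\nabla W^f|^2\,dx>0,
\end{equation*}
a contradiction. The last assertion holds because $W^f\neq0$ outside $\Sigma_f$.
\end{proof}

Note also that a function $\psi\in C^\infty(M)$ supported in $M\setminus\Sigma_f$ has its trace in $X$.

\begin{lemma}[Continuation for the transposed equation]\label{lmm:dual}
Let $y\in W_0^{1,r}(\Omega)$ for some $r>1$. Suppose that $\int_\Omega a_f\nabla\psi\cdot\nabla y\,dx=0$ for every $\psi\in C^\infty(M)$ supported in $M\setminus\Sigma_f$. Then $y=0$ almost everywhere outside $\Sigma_f$.
\end{lemma}

\begin{proof}
Let $O$ be a component of $M\setminus\Sigma_f$. By Lemma \ref{lmm:components}, there is a small open ball $B$, centered on $\partial\Omega$, with $\overline B\cap M\subset O$. Extend $a_f$ to $B$ as a Lipschitz elliptic matrix, and extend $y$ by zero. The test functions are not required to vanish on $B\cap\partial\Omega$, so $\Div(a_f^T\nabla y)=0$ weakly on the connected open set $B\cup(O\cap\Omega)$.

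The coefficients are locally Lipschitz on this set. A $W^{1,r}$ solution, $r>1$, of an equation with continuous coefficients lies in $H^1_{\mathrm{loc}}$ \cite{Bre08}, and then in $H^2_{\mathrm{loc}}$ by \cite[Theorem 8.8]{GT01}. Since $y=0$ on $B\setminus M$, unique continuation gives $y=0$ on $O$.
\end{proof}

We draw one consequence for each of the cases $|Z_f|=0$ and $|Z_f|>0$.

\begin{lemma}[Boundary control on the nodal set]\label{lmm:control}
Suppose that $|Z_f|=0$, and let $K\subset\Sigma_f\cap\Omega$ be compact. Then $\{v_f^h|_K:h\in X\}$ is dense in $C(K)$.
\end{lemma}

\begin{proof}
Let $\rho$ be a finite signed measure on $K$ that annihilates every $v_f^h$. For $F\in L^q(\Omega;\R^n)$, let $\mathcal GF\in H_0^1(\Omega)$ solve $\Div(a_f\nabla\mathcal GF)=\Div F$. By \eqref{eq:degiorgi}, $\int\mathcal GF\,d\rho$ is a bounded linear functional of $\Div F\in W^{-1,q}(\Omega)$. Thus there is $y\in W_0^{1,q/(q-1)}(\Omega)$ with
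\begin{equation*}
 \int_K\mathcal GF\,d\rho=\int_\Omega F\cdot\nabla y\,dx\qquad\text{for all }F\in L^q.
\end{equation*}
If $\psi\in C^\infty(M)$ has trace $h\in X$, then $\mathcal G(a_f\nabla\psi)=\psi-v_f^h$. Consequently
\begin{equation*}
 \int_K\psi\,d\rho=\int_\Omega a_f\nabla\psi\cdot\nabla y\,dx.
\end{equation*}
The left side vanishes when $\psi$ is supported outside $\Sigma_f$. Lemma \ref{lmm:dual} and $|\Sigma_f|=0$ give $y=0$. Taking now any $\psi\in C_c^\infty(\Omega)$, we find $\rho=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{lemma}[Infinite rank on a large critical set]\label{lmm:rank}
Suppose that $|Z_f|>0$. Then $\{\nabla v_f^h|_{Z_f}:h\in X\}$ is an infinite-dimensional subspace of $L^2(Z_f;\R^n)$.
\end{lemma}

\begin{proof}
Let $F\in L^2(Z_f;\R^n)$ be orthogonal to this subspace, and let $y\in H_0^1(\Omega)$ solve
\begin{equation}\label{eq:adjoint}
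 \int_\Omega a_f\nabla\psi\cdot\nabla y\,dx=\int_{Z_f}F\cdot\nabla\psi\,dx\qquad\text{for all }\psi\in H_0^1(\Omega).
\end{equation}
Both sides vanish for $\psi=v_f^h$. So \eqref{eq:adjoint} holds for every $\psi\in H^1(\Omega)$ with trace in $X$. By Lemma \ref{lmm:dual}, $\nabla y=0$ almost everywhere outside $Z_f$. Since $a_f=I$ on $Z_f$, every Euclidean harmonic function $\psi$ with trace in $X$ satisfies
\begin{equation*}
 \int_{Z_f}F\cdot\nabla\psi\,dx=\int_\Omega\nabla\psi\cdot\nabla y\,dx=0.
\end{equation*}
Hence the closure of the subspace contains $\nabla\psi|_{Z_f}$ for all such $\psi$. A harmonic function whose gradient vanishes on a set of positive measure is constant. These restrictions therefore span an infinite-dimensional space.
\end{proof}

\subsection{Critical sets in generic families}\label{subsec:generic}

The idea is that two nearby solutions whose critical sets have almost the largest possible measure must share most of their critical points. By Lemma \ref{lmm:rank}, this imposes arbitrarily many conditions on the difference of their boundary values.

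\begin{proof}[Proof of Proposition \ref{prop:generic}]
Put $d=N+1$, and write $\|\cdot\|$ for the norm of $H^{1/2}(\partial\Omega)$.

\emph{A cone condition.} Fix $f\in X$ with $|Z_f|>0$. By Lemma \ref{lmm:rank}, there are $h_1,\dots,h_d\in X$ for which the fields $F_i=\nabla v_f^{h_i}|_{Z_f}$ are orthonormal. Define continuous linear maps $\pi:X\to\R^d$ and $E:\R^d\to X$ by
\begin{equation*}
 \pi_i(h)=\int_{Z_f}F_i\cdot\nabla v_f^h\,dx,\qquad Ec=c_ih_i.
\end{equation*}
Then $\pi E=\mathrm{id}$. We claim that there are a neighborhood $\mathcal U$ of $f$ in $X$ and a number $\varrho<|Z_f|$ such that
\begin{equation}\label{eq:cone}
 \|E\pi(g-g')\|\leq\tfrac12\|g-g'\|\qquad\text{for all }g,g'\in\mathcal B:=\{g\in\mathcal U:|Z_g|\geq\varrho\}.
\end{equation}

Otherwise the inequality fails for some $g_j,g_j'\to f$ with $|Z_{g_j}|,|Z_{g_j'}|\geq|Z_f|-1/j$. Uniform convergence of the gradients gives $|Z_{g_j}\setminus Z_f|\to0$. The lower bound on the measure then gives $|Z_f\setminus Z_{g_j}|\to0$. The same holds for $g_j'$, so
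\begin{equation*}
 |Z_f\setminus Z_j|\to0,\qquad\text{where } Z_j:=Z_f\cap Z_{g_j}\cap Z_{g_j'}.
\end{equation*}
Put $k_j=g_j-g_j'$ and $w_j=W^{g_j}-W^{g_j'}$. By \eqref{eq:mean},
\begin{equation*}
 \Div(a_j\nabla w_j)=0,\qquad a_j=[\A](\nabla W^{g_j},\nabla W^{g_j'}),\qquad\|\nabla w_j\|_{L^2}\leq C\|k_j\|.
\end{equation*}
On $Z_j$ we have $\nabla w_j=0$ and $a_j=I=a_f$. Outside $Z_f$ we have $a_j\to a_f$ pointwise. Thus $a_j\to a_f$ boundedly in measure. Let $y_i$ solve \eqref{eq:adjoint} with $F=F_i$, and use the test function $v_f^{k_j}-w_j\in H_0^1(\Omega)$. The equations for $v_f^{k_j}$ and $w_j$ give
\begin{equation*}
 \pi_i(k_j)=\int_{Z_f\setminus Z_j}F_i\cdot\nabla w_j\,dx+\int_\Omega\nabla w_j\cdot(a_j-a_f)^T\nabla y_i\,dx.
\end{equation*}
By the Cauchy--Schwarz inequality and dominated convergence, the right side is $o(1)\|k_j\|$. This contradiction proves \eqref{eq:cone}.

We may take $\mathcal U$ from a fixed countable base of $X$, and we may take $\varrho$ rational. Hence $\{f\in X:|Z_f|>0\}$ is covered by countably many sets $\mathcal B$, each satisfying \eqref{eq:cone} for some pair $\pi,E$ with $\pi E=\mathrm{id}$. The inequality extends to the closure $\overline{\mathcal B}$.

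\emph{General position.} Identify the space of linear maps $\R^d\to X$ with the Fr\'echet space $X^d$. The maps $T$ for which $T(\Sp^N)$ meets $\overline{\mathcal B}$ form a closed set, since the sphere is compact. By Baire's theorem it suffices to show that this set has empty interior.

Fix $T$. Call a pair $(Q,\theta)\in\R^{d\times d}\times\Sp^N$ \textit{bad} if $|Q|\leq1$ and $(T+EQ)\theta\in\overline{\mathcal B}$. For two bad pairs put $c=Q\theta-Q'\theta'$. Then \eqref{eq:cone} reads
\begin{equation*}
 \|Ec+E\pi T(\theta-\theta')\|\leq\tfrac12\|Ec+T(\theta-\theta')\|.
\end{equation*}
Since $E$ is injective, $|Q\theta-Q'\theta'|\leq C|\theta-\theta'|$. Given $\varepsilon>0$, choose bad pairs $(Q_l,\theta_l)$ such that the $\theta_l$ form a maximal $\varepsilon$-separated set among the second components of bad pairs. There are $O(\varepsilon^{-N})$ of them. The first component $Q$ of any bad pair satisfies $|(Q-Q_l)\theta_l|\leq(C+1)\varepsilon$ for some $l$. For each $l$, the matrices with this property and $|Q|\leq1$ form a set of measure $O(\varepsilon^{N+1})$. Letting $\varepsilon\to0$, we see that the first components of bad pairs form a null set. So $(T+EQ)(\Sp^N)$ avoids $\overline{\mathcal B}$ for some arbitrarily small $Q$.
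\end{proof}

\section{Recovery at all field strengths}\label{sec:all}

\subsection{Bounded perturbations of large solutions}

Let $\J$ and $\K$ be as in Definition \ref{def:odd}. By \eqref{eq:natural} and the Arzel\`a--Ascoli theorem, there is a sequence $t_k\to\infty$ such that
\begin{equation*}
 \K_k(x,\xi):=t_k^{-1}\K(x,t_k\xi)\longrightarrow\A(x,\xi)\qquad\text{in }C^1_{\mathrm{loc}}\bigl(M\times(\R^n\setminus\{0\})\bigr).
\end{equation*}
Set $\A(x,0)=0$. Then $\A$ is continuous and satisfies \eqref{eq:A}, so Section \ref{sec:high} applies to it. Write $U^f$ for the weak solution of $\Div\K(x,\nabla U)=0$ with boundary value $f$. The map $f\mapsto U^f$ is continuous from $X$ to $C(M)$, and $U^{-f}=-U^f$.

The next lemma describes solutions of size $t_k$ up to a bounded remainder. What matters is that the constant $C_0$ does not depend on the perturbation $h$.

\begin{lemma}[High-field expansion]\label{lmm:expansion}
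There is a constant $C_0$, depending only on $\Omega$, $\J$, and $\K$, with the following property. Let $f_k\to f$ and $h_k\to h$ in $X$, where $|Z_f|=0$, and let $\lambda_k\in\R$ be arbitrary. Then $t_k^{-1}U^{t_kf_k}\to W^f$ uniformly on $M$, and
\begin{equation}\label{eq:expansion}
 u^{t_kf_k+h_k+\lambda_k}=U^{t_kf_k}+\lambda_k+v_k+r_k,
\end{equation}
where $v_k\to v_f^h$ uniformly on $M$ and $\|r_k\|_{C^\sigma(M)}\leq C_0$. The same holds along any subsequence of $(t_k)$.
\end{lemma}

\begin{proof}
Put $U_k=U^{t_kf_k}$, and let $u_k$ be the left side of \eqref{eq:expansion}. The function $W_k=U_k/t_k$ solves the equation with law $\K_k$ and boundary value $f_k$. Choose extensions $e_k$ of $f_k-f$ that tend to zero in $C^1(M)$. Test the equations for $W_k$ and $W^f$ with $W_k-W^f-e_k$. Strong monotonicity gives
\begin{equation*}
 \|\nabla(W_k-W^f-e_k)\|_{L^2}\leq\mu\|\K_k(x,\nabla W^f+\nabla e_k)-\A(x,\nabla W^f)\|_{L^2}.
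\end{equation*}
The right side tends to zero by dominated convergence. Thus $W_k\to W^f$ in $H^1$, and also uniformly by \eqref{eq:degiorgi}.

The function $w_k=u_k-U_k-\lambda_k$ has boundary value $h_k$ and satisfies
\begin{equation*}
 \Div(a_k\nabla w_k)=\Div\bigl(\K(x,\nabla u_k)-\J(x,u_k,\nabla u_k)\bigr),\qquad a_k=[\K](\nabla u_k,\nabla U_k).
\end{equation*}
The field on the right is bounded by $\sup|\J-\K|$. Let $v_k$ solve $\Div(a_k\nabla v_k)=0$ with boundary value $h_k$, and put $r_k=w_k-v_k$. Estimate \eqref{eq:degiorgi} gives the bound on $r_k$ and shows that $w_k$ is bounded in $H^1$. Now
\begin{equation*}
 a_k=[\K_k]\bigl(\nabla W_k+t_k^{-1}\nabla w_k,\nabla W_k\bigr).
\end{equation*}
Both arguments tend in measure to $\nabla W^f$, which is nonzero almost everywhere. Hence $a_k\to a_f$ in measure, and Lemma \ref{lmm:measurable} gives $v_k\to v_f^h$ uniformly.
\end{proof}

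\subsection{Density of the attainable set}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Lemma \ref{lmm:jets}, the derivative of $f\mapsto(u^f(x),\nabla u^f(x))$ is surjective. The implicit function theorem therefore shows that $\mathcal R_\J$ is open.

Suppose that $(x_0,s_0,\xi_0)\in\Omega\times\R\times\R^n$ is not in the closure of $\mathcal R_\J$. Put $\ell(x)=s_0+\xi_0\cdot(x-x_0)$. There is $r\in(0,1)$ such that the closed ball $B$ of radius $r$ about $x_0$ lies in $\Omega$ and, for every $f\in\HG$,
\begin{equation}\label{eq:gap}
 x\in B,\quad|(u^f-\ell)(x)|\leq r\quad\Longrightarrow\quad|\nabla(u^f-\ell)(x)|\geq r.
\end{equation}
Set
\begin{equation*}
 \tau=\tfrac12r^2,\qquad\phi(x)=\xi_0\cdot(x-x_0)+C_0|x-x_0|^\sigma.
\end{equation*}

\emph{A sphere of boundary values.} By Proposition \ref{prop:generic}, there is a linear map $T:\R^{n+2}\to X$ with $|Z_{T\theta}|=0$ for all $\theta\in\Sp^{n+1}$. We construct a continuous map $h:\Sp^{n+1}\to X$, with values in a finite-dimensional subspace, such that
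\begin{equation}\label{eq:design}
 \bigl|v_{T\theta}^{h(\theta)}(x)-\phi(x)\bigr|<\tau/2\qquad\text{whenever }x\in B\text{ and }W^{T\theta}(x)=0.
\end{equation}
For a single $\theta$, Lemma \ref{lmm:control} supplies a suitable $h\in X$. The same $h$ works for nearby parameters. Indeed, if $\theta_j\to\theta$, then $W^{T\theta_j}\to W^{T\theta}$ in $C^1$, so limits of zeros are zeros and $a_{T\theta_j}\to a_{T\theta}$ almost everywhere. By Lemma \ref{lmm:measurable}, $v_{T\theta_j}^h\to v_{T\theta}^h$ uniformly. Since \eqref{eq:design} is a convex condition on $h(\theta)$, a finite partition of unity on the sphere gives the required map.

For each $k$ and $\theta$, let $u_{k,\theta}$ solve \eqref{eq:main} with boundary value
\begin{equation*}
 t_kT\theta+h(\theta)+\lambda_{k,\theta}\in\HG,
\end{equation*}
where the constant $\lambda_{k,\theta}$ is chosen so that $u_{k,\theta}(x_0)=s_0$. By Lemma \ref{lmm:forward}, $\theta\mapsto u_{k,\theta}$ is continuous with values in $C^2(M)$.

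\emph{Descent.} Put $V=u_{k,\theta}-\ell$, and solve
\begin{equation*}
 \dot x=-\frac{\nabla V(x)}{|\nabla V(x)|^2},\qquad x(0)=x_0.
\end{equation*}
Along the trajectory, $V(x(t))=-t$. As long as $t\leq\tau$ and $x(t)\in B$, \eqref{eq:gap} gives $|\nabla V|\geq r$, so the speed is at most $1/r$. The trajectory therefore exists up to time $\tau$ and stays within distance $r/2$ of $x_0$. Its endpoint $p_{k,\theta}:=x(\tau)$ depends continuously on $\theta$, and
\begin{equation}\label{eq:drop}
 u_{k,\theta}(p_{k,\theta})-u_{k,\theta}(x_0)=\xi_0\cdot(p_{k,\theta}-x_0)-\tau.
\end{equation}

\emph{An antipodal coincidence.} For each $k$, the map
\begin{equation*}
 \Sp^{n+1}\longrightarrow\R^{n+1},\qquad\theta\longmapsto\bigl(p_{k,\theta}-p_{k,-\theta},\ U^{t_kT\theta}(x_0)\bigr)
\end{equation*}
is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $\theta_k$. Write $p_k=p_{k,\theta_k}=p_{k,-\theta_k}$ and $U_k=U^{t_kT\theta_k}$. Replacing $\theta_k$ by $-\theta_k$ leaves $p_k$ fixed and reverses the sign of $U_k$. We may thus assume that
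\begin{equation}\label{eq:sign}
 U_k(x_0)=0,\qquad U_k(p_k)\geq0.
\end{equation}

\emph{Passage to the limit.} Along a subsequence, $\theta_k\to\theta$ and $p_k\to p\in B$. Apply Lemma \ref{lmm:expansion} with $f_k=T\theta_k$ and $h_k=h(\theta_k)$, and put $v=v_{T\theta}^{h(\theta)}$. Substituting \eqref{eq:expansion} in \eqref{eq:drop} gives
\begin{equation}\label{eq:balance}
 U_k(p_k)+v_k(p_k)-v_k(x_0)=\xi_0\cdot(p_k-x_0)-r_k(p_k)+r_k(x_0)-\tau\leq\phi(p_k)-\tau.
\end{equation}
In particular $U_k(p_k)$ is bounded. Since $U_k/t_k\to W^{T\theta}$ uniformly, it follows that
\begin{equation*}
 W^{T\theta}(p)=W^{T\theta}(x_0)=0.
\end{equation*}
So \eqref{eq:design} applies at both points. As $\phi(x_0)=0$, it gives $v(p)-v(x_0)>\phi(p)-\tau$. On the other hand, \eqref{eq:sign} and \eqref{eq:balance} give $v(p)-v(x_0)\leq\phi(p)-\tau$. This contradiction proves the theorem.
\end{proof}

\subsection{Completion of the recovery}

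\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency of \eqref{eq:conclusion} was noted after Definition \ref{def:gauges}. Assume that $N_{\J_1}^\Gamma=N_{\J_2}^\Gamma$, and let $F$ be as in Proposition \ref{prop:point}.

Every $\Psi_f$ preserves orientation. In particular $\det D_xF>0$ on $\Omega\times\R$. Differentiating the first identity in \eqref{eq:point} with respect to $x$, we find that
\begin{equation*}
 0<\det(D_xF+\partial_sF\otimes\xi)=(\det D_xF)\bigl(1+\xi\cdot(D_xF)^{-1}\partial_sF\bigr)
\end{equation*}
for all $(x,s,\xi)\in\mathcal R_{\J_1}$. By Theorem \ref{thm:density}, $1+\xi\cdot(D_xF)^{-1}\partial_sF\geq0$ on all of $\Omega\times\R\times\R^n$. A nonnegative affine function of $\xi$ is constant, so $\partial_sF=0$. Hence all the maps $\Psi_f$ equal a single $\Gamma$-fixing diffeomorphism $\Psi$.

Put $\Phi=\Psi^{-1}$ and replace $\J_2$ by $H_\Phi\J_2$. The DN maps still agree, and now $\Psi_f=\mathrm{id}$ for every $f$. By \eqref{eq:point}, $u_1^f=u_2^f$ for all $f\in\HG$. Differentiating in the constant direction gives $\kappa_f=1$, and \eqref{eq:operators} becomes
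\begin{equation}\label{eq:equal}
 L_{1,f}=L_{2,f},\qquad\gamma_{1,f}=\gamma_{2,f}.
\end{equation}
Thus the difference $\delta\J=\J_1-\J_2$ has antisymmetric $\xi$-derivative on $\mathcal R_{\J_1}$. By Theorem \ref{thm:density} and continuity, this holds on $M\times\R\times\R^n$. The tensor $\partial_{\xi_j}\partial_{\xi_k}\delta\J^i$ is then antisymmetric in $(i,j)$ and symmetric in $(j,k)$, so it vanishes. Since $\delta\J(x,s,0)=0$, we obtain
\begin{equation*}
 \delta\J(x,s,\xi)=\varphi(x,s)\xi
\end{equation*}
with $\varphi$ smooth and antisymmetric.

Finally, take the constant boundary value $s$. Both solutions equal $s$, and $\partial_s\J_m(x,s,0)=0$. By \eqref{eq:equal}, every smooth $w$ satisfies
\begin{equation*}
 0=(L_{1,s}-L_{2,s})w=(\partial_{x_i}\varphi^{ij})(x,s)\,\partial_jw.
\end{equation*}
So $\partial_{x_i}\varphi^{ij}=0$. The first assertion of Proposition \ref{prop:linear} gives $\nu_i\varphi^{ij}=0$ on $\Gamma$. This proves \eqref{eq:hall} and \eqref{eq:conclusion}.
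\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
Differentiate \eqref{eq:conclusion} in $\xi$ at $\xi=0$. The antisymmetric part gives $\varphi=0$, and the symmetric part shows that $\Phi$ is conformal. By Liouville's theorem, $\Phi$ is the restriction of a M\"obius transformation. A M\"obius transformation that fixes a piece of hypersurface pointwise is the identity or a reflection in a sphere or hyperplane. Since $\Phi$ preserves orientation, it is the identity. Hence $a_1\xi=a_2\xi$, and $a_1=a_2$ by continuity.
\end{proof}

\begin{thebibliography}{CFKKU21}

\bibitem[AC22]{AC22} G. S. Alberti and Y. Capdeboscq, \emph{Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging}, Int. Math. Res. Not. (2022); arXiv:1904.02081.

\bibitem[BC13]{BC13} G. Bal and M. Courdurier, \emph{Boundary control of elliptic solutions to enforce local constraints}, J. Differential Equations 255 (2013), 1357--1381.

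\bibitem[Bre08]{Bre08} H. Brezis, \emph{On a conjecture of J. Serrin}, Rend. Lincei Mat. Appl. 19 (2008), 335--338.

\bibitem[Cal80]{Cal80} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., 1980, 65--73.

\bibitem[CFKKU21]{CFKKU21} C. I. C\^arstea, A. Feizmohammadi, Y. Kian, K. Krupchyk, and G. Uhlmann, \emph{The Calder\'on inverse problem for isotropic quasilinear conductivities}, Adv. Math. 391 (2021), 107956.

\bibitem[CFKU26]{CFKU26} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem[DKSU09]{DKSU09} D. Dos Santos Ferreira, C. E. Kenig, M. Salo, and G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. 178 (2009), 119--171.

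\bibitem[GM14]{GM14} S. Granlund and N. Marola, \emph{On the problem of unique continuation for the $p$-Laplace equation}, Nonlinear Anal. 101 (2014), 89--97.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[H\"or85]{Hor85} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[IS94]{IS94} V. Isakov and J. Sylvester, \emph{Global uniqueness for a semilinear elliptic inverse problem}, Comm. Pure Appl. Math. 47 (1994), 1403--1410.

\bibitem[Jin26]{Jin26} Z. Jin, \emph{The Calder\'on problem for quasilinear currents}, arXiv preprint, October 2026.

\bibitem[Lie88]{Lie88} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem[Lin26]{Lin26} Y.-H. Lin, \emph{The anisotropic Calder\'on problem for quasilinear elliptic equations with local data}, arXiv:2612.50962.

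\bibitem[LLS20]{LLS20} M. Lassas, T. Liimatainen, and M. Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. 377 (2020), 19--67.

\bibitem[Mil74]{Mil74} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. 54 (1974), 105--117.

\bibitem[MU20]{MU20} C. Mu\~noz and G. Uhlmann, \emph{The Calder\'on problem for quasilinear elliptic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 1143--1166.

\bibitem[Ope26]{Ope26} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.

\bibitem[QXZZ26]{QXZZ26} D. Qiu, X. Xu, Y. Zhao, and T. Zhou, \emph{On an inverse boundary value problem for the weighted $p$-Laplace equation}, arXiv:2612.07881.

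\bibitem[RpL26]{RpL26} \emph{Runge approximation for the $p$-Laplace equation}, preprint, arXiv:2612.35857.

\bibitem[Sha21]{Sha21} R. Shankar, \emph{Recovering a quasilinear conductivity from boundary measurements}, Inverse Problems 37 (2021), 015014.

\bibitem[SU97]{SU97} Z. Sun and G. Uhlmann, \emph{Inverse problems in quasilinear anisotropic media}, Amer. J. Math. 119 (1997), 771--797.

\bibitem[Zaj79]{Zaj79} L. Zaj\'i\v cek, \emph{On the differentiation of convex functions in finite and infinite dimensional spaces}, Czechoslovak Math. J. 29 (1979), 340--348.

\end{thebibliography}

\end{document}
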